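\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\patch}{patch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Compact sets of rank $n$ valuation rings]{A principal ideal theorem for compact sets of rank $n$ valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact set of valuation rings of a field $F$, all of the same finite rank $n\geq 1$. We prove that the intersection of the rings in $X$ is an $n$-dimensional B\'ezout domain with quotient field $F$ if $n=1$, if $F$ is countable, or if $X$ is patch closed in the Zariski-Riemann space of a function field over an arbitrary base field. This extends a theorem of Olberding from rank one to every finite rank. It also answers his question on the intersection of two one-dimensional Pr\"ufer domains with nonzero Jacobson radical. For $n\geq 2$ some restriction on $F$ is necessary: every field with the cardinality of the continuum has a patch closed set of rank $n$ valuation rings whose intersection is not a Pr\"ufer domain.
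\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, and let $\Zar(F)$ be the set of all valuation rings of $F$. The {\it Zariski topology} on $\Zar(F)$ is generated by the sets $\{V:x\in V\}$, $x\in F$. The finer {\it patch topology} is generated by these sets and their complements. We call a subset of $\Zar(F)$ {\it compact} if it is quasicompact and Hausdorff in the Zariski topology. To a nonempty subset $X$ are attached its {\it holomorphy ring} $A(X)=\bigcap_{V\in X}V$ and the ideal $J(X)=\bigcap_{V\in X}\M_V$, where $\M_V$ is the maximal ideal of $V$.

If $X$ is finite, then by a theorem of Nagata \cite[(11.11)]{N}, $A(X)$ has quotient field $F$ and is a {\it B\'ezout domain}: its finitely generated ideals are principal. Olberding \cite{O1} proved the same for every quasicompact set $X$ of rank one valuation rings with $J(X)\neq0$. Such a set is compact. Nagata's theorem places no restriction on the rank, and our aim is to find out how far Olberding's theorem extends to compact sets of any fixed finite rank.

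\medskip

\noindent{\bf Main Theorem.} {\it Let $n$ be a positive integer, and let $X$ be a nonempty compact set of rank $n$ valuation rings in $\Zar(F)$. Suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $n=1$.
\item $F$ is countable.
\item $X$ is patch closed, and $F$ has countable transcendence degree over a subfield that is contained in $A(X)$.
\end{enumerate}
Then $A=A(X)$ is a B\'ezout domain of Krull dimension $n$ with quotient field $F$, $J(X)\neq0$, and $X=\{A_M:M\in\Max(A)\}$.

On the other hand, if $n\geq2$, then every field of cardinality $2^{\aleph_0}$ has a patch closed, and hence compact, set of rank $n$ valuation rings whose intersection is not a Pr\"ufer domain.}

\medskip

For sets of rank one valuation rings, ``compact'' and ``patch closed'' are equivalent, and such a set was known to satisfy $J(X)\neq0$ provided that $A(X)$ has quotient field $F$ \cite[Proposition~2.4]{O1}. Case (a) removes this proviso. As a consequence, the intersection of two one-dimensional Pr\"ufer domains with quotient field $F$ and nonzero Jacobson radical is again such a domain (Corollary~\ref{question}). This answers the question in \cite[Remark~5.12]{O1}.

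Cases (b) and (c) cover all finitely generated fields, and all function fields $F/k$ with valuations trivial on $k$. The last assertion of the theorem shows that rank one is the only positive finite rank in which the conclusion holds for all fields. Under Martin's axiom, and in particular under the continuum hypothesis, $2^{\aleph_0}$ is exactly the cardinality at which it first fails (Remark~\ref{MA}). The hypothesis of constant rank is also needed, even for countable fields (Example~\ref{mixed}).

Earlier criteria for infinite sets of valuation rings of higher rank rest on additional algebraic data. Roquette \cite{Roq} uses polynomials without roots in the residue fields. The approximation theorems of Anscombe, Dittmann and Fehm \cite{ADF} assume a similar uniformity condition, which holds for instance when there is a common uniformizer. Ershov's Boolean families \cite{E1,E2} are required by definition to have enough elements of $F$ to realize the Boolean operations on basic open sets. On the topological side, Olberding \cite{O2} extends \cite{O1} to certain sets $X$ with $J(X)\neq0$ whose patch limit points are assumed to have a Pr\"ufer intersection. We need none of these assumptions. Their place is taken by the following criterion, in which $v$ denotes the valuation of $V$ and the ranks are arbitrary.

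\medskip

\noindent{\bf Main Lemma.} {\it Let $X$ be a nonempty compact subset of $\Zar(F)$. Suppose that for all nonzero $y,z\in F$ there are positive integers $a,b$ such that no $V\in X$ satisfies $bv(y)=av(z)>0$. Then $A(X)$ is a B\'ezout domain with quotient field $F$.}

\medskip

This is proved in Section 3. The hypothesis says that the ratio $v(y)/v(z)$ omits some positive rational value on $X$. In Section 4 we show that when these ratios accumulate at a rational number, the rank tends to go up in the limit. The Baire category theorem turns this into a verification of the hypothesis in cases (a), (b) and (c). These arguments are independent of \cite{O1}, and so they also give a short new proof of its main theorem. The counterexamples are constructed in Section 5, and Section 6 contains the proof of the Main Theorem and its applications.

Several ingredients have precedents. The elements $1/(1+g)$ in Section 3 come from the classical proof of the approximation theorem, and their use on compact families follows \cite{E2,ADF}. For monomial valuations of a two-dimensional regular local ring, the real ratio map and the rank two limits at rational ratios are studied by Heinzer, Loper, Olberding and Toeniskoetter \cite{HLOT}. Lemma~\ref{descent} is in the spirit of Poineau's descent of Berkovich points to subfields of countable type \cite{P}. The space $\Omega$ in Section 5 is a resolution in the sense of Fedorchuk \cite{Fed}.

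\section{Topological preliminaries}

This section fixes notation and records two consequences of compactness.

\begin{notation}
For $S\subseteq F$, let $\U(S)=\{V\in\Zar(F):S\subseteq V\}$. The valuations of rings named $V$, $V_m$, $V_\omega$ are written $v$, $v_m$, $v_\omega$. The patch closure of $X$ is $\patch(X)$, and the Jacobson radical of a ring $A$ is $J(A)$.
\end{notation}

{\bf Convention.} Topological terms for subsets of $\Zar(F)$ refer to the Zariski topology unless they are qualified by the word ``patch''.

\medskip

The sets $\U(S)$ with $S$ finite form a basis of open sets. For nonzero $x,y\in F$, the condition $v(x)\geq v(y)$ defines an open set and the condition $v(x)>v(y)$ defines a closed set. Both sets are patch open and patch closed. With the patch topology, $\Zar(F)$ is a closed subspace of $\{0,1\}^F$. Hence patch closed sets are compact Hausdorff spaces in the patch topology, and they are quasicompact in the Zariski topology. Restriction to a subfield is patch continuous.

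We use the following standard facts \cite{EP,G}. The rank of a valuation ring is the number of archimedean classes of positive elements in its value group. Rank is additive under composition of valuations. It is unchanged in an algebraic extension of fields, and it increases by at most one in a simple transcendental extension. The valuation overrings of a Pr\"ufer domain are its localizations at prime ideals.

A tuple $\mathbf t=(t_1,\ldots,t_n)$ of nonzero elements of $F$ is a {\it flag of length $n$ for $V$} if, with $t_{n+1}=1$,
\[
v(t_i)>Nv(t_{i+1})\qquad\text{for all }1\leq i\leq n\text{ and all integers }N\geq1 .
\]
Thus $V$ has a flag of length $n$ if and only if it has rank at least $n$. The set $\mathcal F(\mathbf t)$ of valuation rings for which $\mathbf t$ is a flag is closed. A set $X$ has a {\it common flag} of length $n$ if $X\subseteq\mathcal F(\mathbf t)$ for some $\mathbf t$ of length $n$. For $n=1$ this means that $J(X)\neq0$.

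\begin{lemma}\label{prelim}
Let $X$ be a subset of $\Zar(F)$.
\begin{enumerate}[{\rm (1)}]
\item If $X$ is patch closed and its members are pairwise incomparable, then $X$ is compact. In particular, a patch closed set of rank $n$ valuation rings is compact.
\item If $X$ is a quasicompact set of rank $n$ valuation rings with a common flag of length $n$, then $X$ is patch closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $V,W\in X$ do not have disjoint neighborhoods in $X$. Then the patch closed sets $X\cap\U(S)$, with $S$ a finite subset of $V\cup W$, have the finite intersection property. So some member of $X$ contains both $V$ and $W$, and incomparability gives $V=W$. For the second assertion, note that a proper overring of a rank $n$ valuation ring has smaller rank.

(2) Let $U\in\patch(X)$. If $U$ contained no member of $X$, then the sets $\U(x)$, $x\in F\setminus U$, would cover $X$. Finitely many of them would form a patch closed set containing $X$ but not $U$, which is impossible. Hence $U\supseteq V$ for some $V\in X$. The common flag is also a flag for $U$, so $U$ has rank at least $n$. Therefore $U=V$.
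\end{proof}

\section{Slopes and separation}

In this section we prove the Main Lemma, in a more precise form, and translate its hypothesis into a condition on sets of real numbers.

\begin{theorem}\label{mainlemma}
Let $X$ be a nonempty compact subset of $\Zar(F)$, and let $A=A(X)$. Suppose that for all nonzero $y,z\in F$ there are positive integers $a,b$ such that no $V\in X$ satisfies $bv(y)=av(z)>0$. Then the following hold.
\begin{enumerate}[{\rm (1)}]
\item For all $f,g\in F$ there is $e\in A$ such that $fA+gA=(f+eg)A$. In particular, $A$ is a B\'ezout domain of stable range one with quotient field $F$.
\item $X=\{A_M:M\in\Max(A)\}$, and $J(A)=J(X)$.
\item If $X\neq\{F\}$, then $J(X)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given nonzero $y,z\in F$, apply the hypothesis to $1/y$ and $1/z$. This yields positive integers $a,b$ such that
\begin{equation}\label{gap}
v(y^b)\neq v(z^a)\qquad\text{for all }V\in X\setminus\U(y,z).
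\end{equation}

\textsc{Claim 1.} Every basic open subset of $X$ has the form $X\cap\U(x)$ with $0\neq x\in F$.

\smallskip

{\it Proof of Claim 1.} If $V\in X\setminus\U(y,z)$, then \eqref{gap} gives $v(y^b+z^a)=\min\{bv(y),av(z)\}<0$. Hence $X\cap\U(y,z)=X\cap\U(y^b+z^a)$. The claim follows by induction, since $\U(0)=\U(1)$.

\medskip

\textsc{Claim 2.} If $V,W\in X$ are distinct, then there is $0\neq h\in F$ such that $h\in\M_V$, $h\notin W$, and $h$ is a unit in no member of $X$.

\smallskip

{\it Proof of Claim 2.} Since $X$ is Hausdorff, Claim 1 provides nonzero $y\in V$ and $z\in W$ with $X\cap\U(y,z)=\emptyset$. Then $z\notin V$ and $y\notin W$. By \eqref{gap}, $h=y^b/z^a$ has the required properties.

\medskip

\textsc{Claim 3.} Let $C_0,C_1$ be disjoint closed subsets of $X$. There is $e\in A$ that is congruent to $0$ or $1$ modulo $\M_V$ for every $V\in X$, with $e\equiv0$ on $C_0$ and $e\equiv1$ on $C_1$.

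\smallskip

{\it Proof of Claim 3.} Let $\mathcal E$ be the set of $e\in A$ that are congruent to $0$ or $1$ modulo each $\M_V$, $V\in X$. It is closed under products and under $e\mapsto1-e$. For $e\in\mathcal E$, the set $X_e=\{V\in X:1-e\in\M_V\}$ is closed, its complement is $X_{1-e}$, and $X_e\cap X_{e'}=X_{ee'}$. So the sets $X_e$ form a Boolean algebra of open and closed subsets of $X$.

If $V,W,h$ are as in Claim 2, then $e=1/(1+h)$ is in $\mathcal E$, with $V\in X_e$ and $W\notin X_e$. Since $C_0$ is quasicompact, each point of $C_1$ lies in a finite intersection of such sets that misses $C_0$. Since $C_1$ is quasicompact, finitely many of these intersections cover $C_1$. Their union is a set $X_e$ as required.

\medskip

(1) We may assume $g\neq0$. Let $x=f/g$, and apply Claim 3 to
\[
C_0=\{V\in X:x+1\in\M_V\},\qquad C_1=\{V\in X:x\in\M_V\}.
\]
Let $V\in X$. If $v(x)<0$, then $v(x+e)=v(x)$. Suppose that $x\in V$. If $e\equiv1$ modulo $\M_V$, then $V\notin C_0$, and if $e\equiv0$, then $V\notin C_1$. In both cases $x+e$ is a unit of $V$. Thus $v(x+e)=\min\{v(x),0\}$ for all $V\in X$, so that $x/(x+e)$ and $1/(x+e)$ lie in $A$. It follows that $x$ is in the quotient field of $A$ and that $xA+A=(x+e)A$. Multiplying by $g$ gives (1).

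(2) By (1), each $V\in X$ is the localization of $A$ at $\M_V\cap A$. Let $M\in\Max(A)$. Finitely many elements of $M$ generate a principal ideal whose generator is a nonunit of $A$, and hence lies in $\M_V$ for some $V\in X$. So the closed sets $\{V\in X:m\in\M_V\}$, $m\in M$, have the finite intersection property. A point $V$ of their intersection is centered on $M$, and so $A_M=V\in X$.

Conversely, each $V\in X$ contains some $A_M$. Every open set containing $A_M$ then contains $V$, and since $X$ is Hausdorff, $V=A_M$. The equality $J(A)=J(X)$ follows.

(3) This is clear if $X$ has one element. Otherwise, with $h$ as in Claim 2, $h/(1+h^2)$ is a nonzero element of $J(X)$.
\end{proof}

For nonzero $y,z\in F$, let $Z(y,z)$ be the closed set of all $V$ with $v(y)>0$ and $v(z)>0$. The {\it slope} of $V\in Z(y,z)$ is
\[
\sigma(V)=\sup\{a/b: a\geq0\text{ and }b\geq1\text{ integers},\ bv(y)\geq av(z)\}\in[0,\infty].
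\]
For positive integers $a,b$ we have
\begin{equation}\label{slope}
bv(y)\geq av(z)\Rightarrow\sigma(V)\geq a/b,\qquad bv(y)\leq av(z)\Rightarrow\sigma(V)\leq a/b .
\end{equation}
Write $\Sigma_{y,z}(X)=\sigma(X\cap Z(y,z))$. We call $X$ {\it thin} if $\Sigma_{y,z}(X)$ is meager in $[0,\infty]$ for all nonzero $y,z\in F$. A countable union of thin sets is thin.

\begin{lemma}\label{compactslopes}
If $X$ is quasicompact, then each $\Sigma_{y,z}(X)$ is compact. If $X$ is also thin, then for all nonzero $y,z\in F$ there are positive integers $a,b$ such that no $V\in X$ satisfies $bv(y)=av(z)>0$.
\end{lemma}

\begin{proof}
By \eqref{slope}, the subset of $Z(y,z)$ on which $\sigma>r$ is the union, over all $a/b>r$, of the open subsets defined by $bv(y)\geq av(z)$. In the same way, the subset on which $\sigma<r$ is open. So $\sigma$ is continuous, and it maps the quasicompact set $X\cap Z(y,z)$ onto a compact set. A compact meager subset of $[0,\infty]$ omits some positive rational number $a/b$. The last assertion now follows from \eqref{slope}.
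\end{proof}

\section{Limit points of higher rank}

The goal of this section is Theorem~\ref{thin}, which shows that the sets in the Main Theorem are thin. The following lemma is where constant rank enters.

\begin{lemma}\label{jump}
Let $Y$ be a quasicompact set of rank $n$ valuation rings with a common flag $(t_1,\ldots,t_n)$, and let $y,z\in F$ be nonzero. Then no positive rational number is an accumulation point of $\Sigma_{y,z}(Y)$. Consequently, $Y$ is thin.
\end{lemma}

\begin{proof}
Suppose that there are $V_1,V_2,\ldots\in Y\cap Z(y,z)$ whose slopes are finite, different from $a/b$, and convergent to $a/b$, where $a,b$ are positive integers. Let $u=y^b/z^a$.

The convex subgroup generated by $v_m(z)$ contains $v_m(y)$. It admits an order preserving homomorphism $\lambda_m$ to $\mathbb R$ that sends $v_m(z)$ to $1$, and by \eqref{slope} this sends $v_m(y)$ to $\sigma(V_m)$. Thus the numbers $\lambda_m(v_m(u))=b\sigma(V_m)-a$ are nonzero and tend to $0$. After passing to a subsequence, and inverting $u$ if necessary, we may assume that they are positive. Then:
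\begin{enumerate}[(i)]
\item $v_m(u)$ is positive and in the same archimedean class as $v_m(z)$;
\item for each $N$, we have $v_m(z)>Nv_m(u)$ for all large $m$.
\end{enumerate}

Since $V_m$ has rank $n$, the class in (i) is that of $v_m(t_j)$ for some $j$. Passing to a further subsequence, we may assume that $j$ does not depend on $m$. Consider the tuple
\[
\mathbf s=(t_1,\ldots,t_{j-1},z,u,t_{j+1},\ldots,t_n)
\]
of length $n+1$. Each of the inequalities defining $\mathcal F(\mathbf s)$ defines a closed set, and by (i) and (ii) each holds at $V_m$ for all large $m$. Since $Y$ is quasicompact, it meets $\mathcal F(\mathbf s)$. So $Y$ contains a valuation ring of rank at least $n+1$, a contradiction.

It follows that the compact set $\Sigma_{y,z}(Y)$ contains no interval, and hence is nowhere dense.
\end{proof}

Over an uncountable base field there are too many flags to apply the Baire category theorem directly. The next lemma reduces their number.

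\begin{lemma}\label{descent}
Let $k$ be a subfield of $F$ over which $F$ has countable transcendence degree, and let $Y_0$ be a countable subset of $\U(k)$. There is a countable subfield $F_0$ of $F$ such that each $V\in\patch(Y_0)$ has the same rank as $V\cap F_0$.
\end{lemma}

\begin{proof}
Let $\mathbf x$ be a transcendence basis of $F/k$. Write the polynomial ring $k[\mathbf x]$ as an increasing union of subspaces $R_1,R_2,\ldots$, each spanned over $k$ by finitely many monomials. For $V\in Y_0$ and $m\geq1$, the sets $\{g\in R_m:v(g)\geq\gamma\}$ form a finite chain of $k$-subspaces of $R_m$. Choose a basis $g_1,\ldots,g_r$ of $R_m$ that contains a basis of each of them. Then
\begin{equation}\label{orth}
v\Big(\sum_i c_ig_i\Big)=\min\{v(g_i):c_i\neq0\}\qquad(c_i\in k,\text{ not all }0).
\end{equation}
Let $k_0$ be a countable subfield of $k$ containing the coefficients of all these polynomials, for all $V\in Y_0$ and all $m$. Put $F_0=k_0(\mathbf x)$.

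Let $0\neq g\in k[\mathbf x]$. Write $g=\sum_j\mu_jh_j$, with $\mu_j\in k$ linearly independent over $k_0$ and $0\neq h_j\in k_0[\mathbf x]$. Fix $m$ such that all $h_j$ lie in $R_m$. For $V\in Y_0$, the chosen basis of $R_m$ is a $k_0$-basis of $R_m\cap k_0[\mathbf x]$, so $h_j=\sum_ic_{ij}g_i$ with $c_{ij}\in k_0$. The coefficient $\sum_j\mu_jc_{ij}$ of $g_i$ in $g$ is nonzero exactly when some $c_{ij}$ is nonzero. Hence \eqref{orth} gives $v(g)=\min_jv(h_j)$.

The condition that $v(g)=v(h_j)$ for some $j$ is patch closed, so it holds on $\patch(Y_0)$. Therefore, for $V\in\patch(Y_0)$, the fields $k(\mathbf x)$ and $F_0$ have the same value group. Since $F$ is algebraic over $k(\mathbf x)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thin}
A subset $X$ of $\Zar(F)$ is thin in each of the following cases.
\begin{enumerate}[{\rm (1)}]
\item $X$ is a quasicompact set of rank one valuation rings.
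\item $X$ is a quasicompact set of rank $n$ valuation rings, and $F$ is countable.
\item $X$ is a patch closed set of rank $n$ valuation rings containing a subfield $k$ over which $F$ has countable transcendence degree.
\item The value groups of the members of $X$ all embed in one countable ordered abelian group.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix nonzero $y,z\in F$.

(1) The quasicompact set $X\cap Z(y,z)$ has the common flag $(y)$, so Lemma~\ref{jump} applies to it.

(2) The set $X$ is the union of the countably many sets $X\cap\mathcal F(\mathbf t)$, where $\mathbf t$ has length $n$. Each is quasicompact, and hence thin by Lemma~\ref{jump}.

(3) If the compact set $\Sigma_{y,z}(X)$ is not meager, it contains an open interval $I$. Choose a countable set $Y_0\subseteq X\cap Z(y,z)$ whose slopes are dense in $I$, and let $Y=\patch(Y_0)\subseteq X$. By Lemma~\ref{compactslopes}, $\Sigma_{y,z}(Y)$ contains $I$. By Lemma~\ref{descent}, there is a countable field $F_0$ such that each member of $Y$ has a flag of length $n$ with entries in $F_0$. As in (2), it follows that $Y$ is thin. Then $I$ is meager, contrary to the Baire category theorem.

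(4) The slope of $V$ is determined by the images of $v(y)$ and $v(z)$ in the given group. So $\Sigma_{y,z}(X)$ is countable.
\end{proof}

\section{Holomorphy rings that are not Pr\"ufer}

We now show that the restrictions on $F$ cannot be removed when $n\geq2$. Write $\mathfrak c=2^{\aleph_0}$, and let $\N=\{0,1,2,\ldots\}$.

Fix a countable field $k$ and indeterminates $t,T$. Let $K_0$ be an algebraic closure of $k(t)$, and let $K$ be its completion with respect to an extension $w$ of the $t$-adic valuation. Then $K$ is an algebraically closed field of cardinality $\mathfrak c$, its valuation ring $O$ has rank one, and $K_0$ is a countable dense subfield. Let
\[
C=\{P\in\Zar(K(T)):P\cap K=O\},
\]
with the patch topology. Each member of $C$ has rank one or two. For $a\in K\cup\{\infty\}$, the set $C$ contains the ring $P_a$ of rational functions $f$ that are regular at $a$ and satisfy $f(a)\in O$.

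\begin{lemma}\label{line}
The space $C$ is homeomorphic to a closed subset of $\{0,1\}^{\N}$.
\end{lemma}

\begin{proof}
The set $C$ is patch closed and $K_0(T)$ is countable. So it suffices to show that two members $P,P'$ of $C$ with the same restriction to $K_0(T)$ are equal. Let $p,p'$ be their valuations, both extending $w$.

Given $a\in K$ and $N\in\N$, choose $a'\in K_0$ with $w(a-a')>Nw(t)$. Then $p(T-a)>Nw(t)$ if and only if $p(T-a')>Nw(t)$, and the same holds for $p'$. Hence the inequality $p(T-a)>Nw(t)$ is equivalent to $p'(T-a)>Nw(t)$.

If for some $a$ it holds for every $N$, then expanding polynomials in powers of $T-a$ shows that $P=P_a=P'$. Otherwise it fails for each $a$ and some $N$. With $a'$ as above, $(T-a)/(T-a')$ is then a unit in both $P$ and $P'$. Moreover, every nonzero element of $K$ is an element of $K_0$ times a unit of $O$. Since $K$ is algebraically closed, every nonzero element of $K(T)$ is an element of $K_0(T)$ times a common unit of $P$ and $P'$. Thus $P=P'$.
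\end{proof}

The next construction uses continuum many copies of $C$, with one variable for each copy. The variable is the coordinate on its own copy, and this forces functions that involve it to have poles. It also tends to $0$ at one point of another copy, where the rank would otherwise be one.

\begin{theorem}\label{counter}
Let $k$ be a countable field, and let $E$ be a purely transcendental extension of $k$ of transcendence degree $\mathfrak c$. There is a patch closed set $X$ of rank two valuation rings of $E$ such that $A(X)=k[t,y]_{(t,y)}$, where $t,y\in E$ are algebraically independent over $k$.
\end{theorem}

\begin{proof}
Let $B=\{0,1\}^{\N}$, and write $E=k(t)(y_j:j\in B)$. For $S\subseteq B$, put $E_S=k(t)(y_j:j\in S)$. For $x,x'\in\{0,1\}^\N$, let $d(x,x')=\inf\{i:x_i\neq x'_i\}$. This is a continuous function with values in the one-point compactification $\N\cup\{\infty\}$. By Lemma~\ref{line} we may also use it on $C$.

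Since $K$ has transcendence degree $\mathfrak c$ over $k(t)$, we can choose elements $c_j\in\M_O$, $j\in B$, that are algebraically independent over $k(t)$. For $b\in B$, let
\[
L_b=k(t)(c_j:j\neq b),\qquad C_b=\{P\in C:P\cap L_b(T)\text{ has rank one}\}.
\]
The set $C_b$ has cardinality $\mathfrak c$: it is contained in $C$, and it contains the ring of the valuation $\sum a_iT^i\mapsto\min_i(w(a_i)+ir)$ for each real number $r$.

Partition $B$ into sets $B_0,B_1,B_2,\ldots$, where $B_0=\{o\}$ is a single point and the others have cardinality $\mathfrak c$. We say that the elements of $B_m$ have {\it level} $m$. For each $m\geq0$, choose a bijection
\[
B_{m+1}\longrightarrow\{(b,P):b\in B_m,\ P\in C_b\},\qquad j\mapsto(\pi(j),Q_j).
\]

Let $\Omega$ be the set $B\times C$, with projection $\pr:\Omega\to B$. For $b\in B$, define $\rho_b:\Omega\to C$ by
\[
\rho_b(b,P)=P,\qquad\rho_b(b',P)=P_{c_b}\quad\text{if }b'\neq b.
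\]
Give $\Omega$ the coarsest topology for which $\pr$ and all the $\rho_b$ are continuous. These maps identify $\Omega$ with the set of points $(b',(P^{b})_{b\in B})$ of $B\times C^B$ such that, for each $b$, either $b'=b$ or $P^b=P_{c_b}$. This set is closed, so $\Omega$ is compact.

Define continuous functions $\nu_j:\Omega\to\N\cup\{\infty\}$ by $\nu_o=0$ and, for $j\neq o$,
\[
\nu_j(\omega)=\min\big\{d(\pr(\omega),\pi(j)),\ d(\rho_{\pi(j)}(\omega),Q_j)\big\}.
\]
For $j\neq o$ they have the following two properties.
\begin{enumerate}[(i)]
\item $\nu_j(\omega)=\infty$ if and only if $\omega=(\pi(j),Q_j)$.
\item If $b\neq\pi(j)$, then $\nu_j$ is constant and finite on $\{b\}\times C$.
\end{enumerate}

For $\omega=(b,P)\in\Omega$, define a $k(t)$-algebra homomorphism
\[
\varphi_\omega:k(t)[y_j:j\in B]\to L_b(T),\qquad
y_b\mapsto t^{\nu_b(\omega)}T,\qquad y_j\mapsto t^{\nu_j(\omega)}c_j\quad(j\neq b),
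\]
where $t^\infty=0$. Here $\nu_b(\omega)$ is finite, because $\pi(b)\neq b$ when $b\neq o$. Extend $\varphi_\omega$ to the localization at its kernel, and let $V_\omega$ be the preimage of $P$ in this localization. If $\nu_j(\omega)$ is finite for all $j\in S$, then $\varphi_\omega$ embeds the field $E_S$ in $L_b(T)$, and $V_\omega\cap E_S$ is the preimage of $P$ under this embedding.

\medskip

\textsc{Claim 1.} Each $V_\omega$ is a rank two valuation ring of $E$.

\smallskip

{\it Proof of Claim 1.} Let $\omega=(b,P)$. If $P\notin C_b$, then all $\nu_j(\omega)$ are finite by (i). So $\varphi_\omega$ is an isomorphism $E\to L_b(T)$, and it carries $V_\omega$ to the rank two valuation ring $P\cap L_b(T)$.

If $P\in C_b$, then $\nu_j(\omega)=\infty$ for exactly one $j$, and the kernel of $\varphi_\omega$ is generated by $y_j$. So $V_\omega$ is the composite of the $y_j$-adic DVR with the restriction of $P$ to a subfield of $L_b(T)$ containing $t$. This restriction has rank one, so $V_\omega$ has rank two.

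\medskip

\textsc{Claim 2.} The map $\omega\mapsto V_\omega$ is continuous for the patch topology of $\Zar(E)$.

\smallskip

{\it Proof of Claim 2.} Fix $\omega_0=(b_0,P_0)$ and $0\neq f\in E$, and choose a finite set $S$ with $f\in E_S$. We must show that the truth of ``$f\in V_\omega$'' is constant near $\omega_0$.

Suppose first that $\nu_j(\omega_0)$ is finite for all $j\in S$. Let $\psi:E_S\to K(T)$ be the restriction of $\varphi_{\omega_0}$. On some neighborhood of $\omega_0$, the functions $\nu_j$, $j\in S$, are constant and $\pr(\omega)\notin S\setminus\{b_0\}$. We assert that on this neighborhood
\begin{equation}\label{local}
f\in V_\omega\iff\psi(f)\in\rho_{b_0}(\omega).
\end{equation}
If $\pr(\omega)=b_0$, this holds because $\varphi_\omega$ agrees with $\psi$ on $E_S$. Otherwise $\pr(\omega)\notin S$. Then on $k(t)[y_j:j\in S]$ the injective map $\varphi_\omega$ is $\psi$ followed by evaluation at $T=c_{b_0}$. So $\psi(f)$ is regular at $c_{b_0}$, with value $\varphi_\omega(f)\in K$. Both sides of \eqref{local} say that this value lies in $O$. Since $\rho_{b_0}$ is continuous, \eqref{local} settles the first case.

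Suppose now that $\nu_j(\omega_0)=\infty$ for some $j\in S$. This $j$ is unique, and $P_0\in C_{b_0}$. The first case applies to every element of the field $E'=E_{S\setminus\{j\}}$. Also, $V_{\omega_0}\cap E'$ has rank one and has $t$ in its maximal ideal. Write $f=y_j^rg/h$, where $r\in\mathbb Z$ and $g,h\in E'[y_j]$ have nonzero constant terms $g_0,h_0$. There is $N\geq1$ such that every nonzero coefficient $\alpha$ of $g$ or $h$ satisfies
\[
-Nv_\omega(t)\leq v_\omega(\alpha)\leq Nv_\omega(t)
\]
at $\omega=\omega_0$. By the first case, these inequalities hold near $\omega_0$.

Near $\omega_0$ we also have $\pr(\omega)\neq j$ and $\nu_j(\omega)>2N$, so that $v_\omega(y_j)>2Nv_\omega(t)$. Therefore
\[
v_\omega(f)=rv_\omega(y_j)+v_\omega(g_0/h_0),\qquad|v_\omega(g_0/h_0)|<v_\omega(y_j).
\]
If $r\neq0$, then $v_\omega(f)$ has the sign of $r$. If $r=0$, then $f\in V_\omega$ if and only if $g_0/h_0\in V_\omega$, and the first case applies. This proves Claim 2.

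\medskip

Let $y=y_o$, and let $X$ be the set of those $V_\omega$ whose maximal ideal contains $y$. Since $\Omega$ is compact, Claims 1 and 2 show that $X$ is a patch closed set of rank two valuation rings. It contains $V_{(b,P)}$ whenever $b\neq o$, because $c_o\in\M_O$. It also contains $V_{(o,P_a)}$ for every $a\in\M_O$. Each member of $X$ dominates $D=k[t,y]_{(t,y)}$, so $D\subseteq A(X)$.

\medskip

\textsc{Claim 3.} $A(X)\subseteq k(t,y)$.

\smallskip

{\it Proof of Claim 3.} Let $f\in E\setminus k(t,y)$, and let $S$ be a minimal finite set with $f\in E_S$. Choose $b\in S$ of the greatest level. Then $b\neq o$, and no $j\in S$ has $\pi(j)=b$. By (ii), the maps $\varphi_{(b,P)}$, $P\in C$, all restrict to the same embedding $\psi:E_S\to K(T)$. Since $f\notin E_{S\setminus\{b\}}$, the rational function $\psi(f)$ is not constant, so it has a pole $a\in K\cup\{\infty\}$. Hence $f\notin V_{(b,P_a)}$, and this ring belongs to $X$.

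\medskip

\textsc{Claim 4.} $A(X)\cap k(t,y)\subseteq D$.

\smallskip

{\it Proof of Claim 4.} Let $f\in k(t,y)\setminus D$. Write $f=g(t,y)/h(t,y)$ with $g,h$ coprime polynomials over $k$ and $h(0,0)=0$. It suffices to find $a\in\M_O$ such that $g(t,T)/h(t,T)\notin P_a$, for then $f\notin V_{(o,P_a)}$.

If $h(0,T)\neq0$, then the reduction of $h(t,T)$ modulo $\M_O$ is nonzero and vanishes at $0$. Since $K$ is algebraically closed, $h(t,T)$ has a root $a\in\M_O$. By coprimality $g(t,a)\neq0$, so $a$ is a pole.

If $h(0,T)=0$, then $g(0,T)\neq0$. Let $s$ be its order at $T=0$, and choose $0\neq a\in\M_O$ with $sw(a)<w(t)$. Then $w(g(t,a))=sw(a)<w(t)\leq w(h(t,a))$, and again $a$ is as required.

\medskip

By Claims 3 and 4, $A(X)=D$.
\end{proof}

\begin{corollary}\label{allfields}
Let $n\geq2$, and let $F$ be a field of cardinality $\mathfrak c$. There is a patch closed set of rank $n$ valuation rings of $F$ whose intersection is not a Pr\"ufer domain. If $n\geq3$, this intersection can be chosen to have quotient field $F$.
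\end{corollary}

\begin{proof}
Let $k$ be the prime field of $F$. Then $F$ is algebraic over a rational function field $F'=E(x_1,\ldots,x_{n-2})$, with $E$ as in Theorem~\ref{counter}. Let $X$ and $D=A(X)$ be given by that theorem. Choose a valuation ring $W=E+\M_W$ of $F'$ of rank $n-2$.

The map $V\mapsto V+\M_W$ from $\Zar(E)$ to $\Zar(F')$ is patch continuous. So the image $X'$ of $X$ is a patch closed set of rank $n$ valuation rings, and $A(X')=D+\M_W$. If $n\geq3$, this ring has quotient field $F'$.

Let $X''$ be the set of all extensions to $F$ of members of $X'$. It is a patch closed set of rank $n$ valuation rings. An element of $A(X'')$ is integral over each member of $X'$, so its minimal polynomial over $F'$ has coefficients in $A(X')$. Hence $A(X'')$ is the integral closure of $A(X')$ in $F$. In particular, it has quotient field $F$ if $n\geq3$.

The integrally closed domain $A(X')$ has two incomparable prime ideals, $tD+\M_W$ and $yD+\M_W$, inside one maximal ideal. By lying over and going down, some prime ideal of $A(X'')$ contains two incomparable primes. So $A(X'')$ is not a Pr\"ufer domain.
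\end{proof}

The same construction shows that constant rank is needed in cases (b) and (c) of the Main Theorem.

\begin{example}\label{mixed}
{\it A compact, patch closed set of valuation rings of ranks one and two in a countable field, whose intersection is not a Pr\"ufer domain.} Let $E$, $X$ and $D$ be as in Theorem~\ref{counter}. By Lemma~\ref{prelim}(1), $X$ is Hausdorff, so its patch and Zariski topologies agree. Thus for each $x\in E$, the set $X\setminus\U(x)$ is a finite union of sets $X\cap\U(S)$ with $S$ finite. By closing off countably many times, we obtain a countable subfield $E_0\supseteq k(t,y)$ such that for each $x\in E_0$ these sets $S$ can be taken inside $E_0$.

The set $X_0=\{V\cap E_0:V\in X\}$ is patch closed, its members have rank one or two, and $A(X_0)=D$. Suppose that $V,W\in X$ satisfy $V\cap E_0\subseteq W$, and let $x\in E_0\setminus V$. There is a finite set $S\subseteq V\cap E_0$ with $X\cap\U(S)\subseteq X\setminus\U(x)$. Since $S\subseteq W$, we get $x\notin W$. So the members of $X_0$ are pairwise incomparable, and $X_0$ is compact by Lemma~\ref{prelim}(1).
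\end{example}

\section{Proof of Main Theorem}

The preceding sections combine to give the following statement, in which valuation rings of different ranks may occur together.

\begin{theorem}\label{general}
Let $X\neq\{F\}$ be a nonempty compact subset of $\Zar(F)$. Suppose that $X$ is a countable union of sets, each satisfying the hypothesis of Lemma~\ref{jump} or one of the conditions in Theorem~\ref{thin}. Then $A=A(X)$ is a B\'ezout domain of stable range one with quotient field $F$, $J(A)=J(X)\neq0$, and $X=\{A_M:M\in\Max(A)\}$.
\end{theorem}

\begin{proof}
The set $X$ is thin, so Theorem~\ref{mainlemma} applies by Lemma~\ref{compactslopes}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
In cases (a), (b) and (c), the set $X$ satisfies condition (1), (2) or (3), respectively, of Theorem~\ref{thin}. So Theorem~\ref{general} applies. Since every $A_M$ has rank $n$, the Krull dimension of $A$ is $n$. The last assertion follows from Corollary~\ref{allfields} and Lemma~\ref{prelim}(1).
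\end{proof}

The first application answers the question in \cite[Remark~5.12]{O1}.

\begin{corollary}\label{question}
Let $A_1,\ldots,A_m$ be one-dimensional Pr\"ufer domains with quotient field $F$ and nonzero Jacobson radical. Then $A_1\cap\cdots\cap A_m$ is a one-dimensional B\'ezout domain with quotient field $F$ and nonzero Jacobson radical.
\end{corollary}

\begin{proof}
Choose $0\neq t_i\in J(A_i)$. The localizations of $A_i$ at its maximal ideals form the patch closed set $\{V\in\U(A_i):t_i\in\M_V\}$. The union of these $m$ sets is a patch closed set of rank one valuation rings. Apply Lemma~\ref{prelim}(1) and case (a) of the Main Theorem.
\end{proof}

Next we extend the correspondence of \cite[Theorem~5.6]{O1} to rank $n$.

\begin{corollary}
Let $R$ be a subring of $F$, and let $n\geq1$. Suppose that $n=1$, or that $F$ is countable, or that $F$ has countable transcendence degree over a subfield of $R$. Then $X\mapsto A(X)$ is a bijection from the nonempty patch closed sets of rank $n$ valuation rings in $\U(R)$ onto the Pr\"ufer domains $A\supseteq R$ with quotient field $F$ in which every prime ideal containing $J(A)$ has height $n$.
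\end{corollary}

\begin{proof}
Let $X$ be such a set, and let $A=A(X)$. By the Main Theorem, $A$ is a Pr\"ufer domain with quotient field $F$, and $X$ is recovered as the set of its localizations at maximal ideals. Let $P$ be a prime ideal containing $J(A)=J(X)$. The patch closed sets $\{V\in X:a\notin\M_V\}$, $a\in A\setminus P$, have the finite intersection property, since $A\setminus P$ is multiplicatively closed and disjoint from $J(X)$. So $\M_V\cap A\subseteq P$ for some $V\in X$. As $\M_V\cap A$ is a maximal ideal of height $n$, so is $P$.

Conversely, let $A$ be as in the statement. Then $\{V\in\U(A):J(A)\subseteq\M_V\}$ is a patch closed set of rank $n$ valuation rings. It contains every $A_M$, so its intersection is $A$.
\end{proof}

In two further cases no restriction on the field is needed. For $n=1$, the first of them is the main theorem of \cite{O1}.

\begin{corollary}\label{anyfield}
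Let $X$ be a nonempty subset of $\Zar(F)$. Then $A(X)$ is a B\'ezout domain with quotient field $F$ if either of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $X$ is a quasicompact set of rank $n$ valuation rings with a common flag of length $n$.
\item $X$ is compact, and each member of $X$ has as its value group a lexicographic power $\mathbb Z^m$, where $m\geq1$ may vary.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $X$ is compact by Lemma~\ref{prelim} and satisfies the hypothesis of Lemma~\ref{jump}. In (2), the value groups embed in the lexicographic direct sum of countably many copies of $\mathbb Z$, so Theorem~\ref{thin}(4) applies. In both cases the conclusion follows from Theorem~\ref{general}.
\end{proof}

\begin{remark}\label{MA}
Under Martin's axiom, a union of fewer than $\mathfrak c$ meager sets of real numbers is meager \cite{MS}. The proof of Lemma~\ref{descent} works in any transcendence degree $\kappa$ and gives $|F_0|\leq\kappa+\aleph_0$. So under this axiom the proofs above remain valid when ``countable'' is replaced by ``less than $\mathfrak c$'' in cases (b) and (c). By Corollary~\ref{allfields}, this bound is then optimal for every $n\geq2$. In particular, for $n\geq2$, the statement that every nonempty compact set of rank $n$ valuation rings in a field of cardinality $\aleph_1$ has a B\'ezout intersection is independent of ZFC.
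\end{remark}

\begin{remark}
Two points are left open. We do not know whether ``patch closed'' can be omitted from case (c) when $F$ is uncountable and $n\geq2$. We also do not know whether there is a counterexample of rank two whose holomorphy ring has quotient field $F$, as there is in every rank $n\geq3$.
\end{remark}

\end{document}
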